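\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{dfn}[prop]{Definition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{exam}[prop]{Example}
\newtheorem{prob}[prop]{Problem}
\def\ZZ{{\bf Z}}
\def\RR{{\bf R}}
\def\CC{{\bf C}}
\def\HH{{\cal H}}
\def\BB{{\cal B}}
\def\OO{{\cal O}}
\def\tX{\widetilde X}
\def\db{\bar\partial}
\def\tr{\mathop{\rm tr}}
\def\End{\mathop{\rm End}}
\def\proof{\noindent{\it Proof.} }
\def\qed{\hfill$\Box$\medskip}

\title{One-forms without zeros on K\"ahler manifolds\\ with Stein universal cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kotschick's conjecture asserts that a compact K\"ahler manifold which fibers over the circle has a holomorphic one-form without zeros. It was recently shown to be false in general. We prove it, in all dimensions, for manifolds whose universal cover is Stein and whose fundamental group has enough discrete linear representations. These include the projective manifolds with a large fundamental group which is a discrete subgroup of $GL_N(\CC)$ or a subgroup of $GL_N(\ZZ[t_1^{\pm1},\dots,t_k^{\pm1}])$. The main step is to construct on the universal cover an exact K\"ahler form comparable with the lifted one. As applications, such manifolds do not fiber over the circle if they are of general type, and their holomorphic maps to tori are submersions as soon as they are homotopy fiber bundles.
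\end{abstract}

\section{Introduction}

A basic question about a compact K\"ahler manifold $X$ is whether the zeros of its holomorphic one-forms are forced by its topology. If $\omega$ is a holomorphic one-form without zeros, then ${\rm Re}\,\omega$ is a closed real form without zeros, and so $X$ fibers over the circle by Tischler's theorem. Kotschick conjectured that, conversely, a fibration over the circle implies the existence of such an $\omega$ (cf. \cite{K}, Question 15). This is true for surfaces (\cite{K}, \cite{S}) and for projective threefolds (\cite{HS}). The results of \cite{S} and \cite{HS} go back to the observation of Green and Lazarsfeld (\cite{GL}) that twisted cohomology can detect zeros of one-forms.

In higher dimensions the conjecture fails. Schreieder and Wang (\cite{SW}) found a counterexample of dimension seven. Corr\^ea, Koll\'ar, Schreieder and Wang (\cite{CKSW}, cf. also \cite{CKSW2}) found one of dimension five, whose Albanese map is a homotopy fiber bundle but has singular fibers. This also disproves the smoothness conjecture of Fern\'andez de Bobadilla and Koll\'ar (\cite{BK}) and answers a question of Koll\'ar and Pardon (\cite{KP}) in the negative. In the example of \cite{CKSW} the zeros lie in simply connected subvarieties, on which every local system is trivial. One is therefore led to ask whether the conjectures survive when $\pi_1(X)$ is {\it large}, i.e. when the universal cover $\tX$ has no compact analytic subsets of positive dimension. For projective manifolds with linear fundamental group this means that $\tX$ is Stein (cf. \cite{EKPR}).

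We shall show that they do survive if $\tX$ is Stein and $\pi_1(X)$ has enough linear representations with discrete image, for instance if $\pi_1(X)\subset GL_N(\ZZ)$. The conclusion holds class by class: if a class in $H^1(X,\RR)$ contains a closed form without zeros, then its harmonic representative has no zeros. Nothing is assumed about the dimension, the Albanese map or the higher homotopy groups of $X$. Our method does not reach all linear groups. The case of matrices with denominators, as in $GL_N(\ZZ[1/p])$, is left open.

The proof uses Gromov's idea (\cite{G}) of twisting by a line bundle on $\tX$ with small positive curvature. Such a bundle is usually obtained from a K\"ahler class coming from $H^2(\pi_1(X),\RR)$. We do not have such a class: even the non-vanishing of this group is a difficult question (cf. \cite{R}, \cite{KKM}). Instead we construct an exact K\"ahler form on $\tX$ which need not be invariant under deck transformations, but is comparable with an invariant form. This turns out to be enough.

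In the next section we state the main result (theorem \ref{main}) and derive its consequences. Section \ref{review} recalls the facts on harmonic bundles which we need. The exact K\"ahler form is constructed in section \ref{exact} (theorem \ref{metric}). In section \ref{nonvan} we use it to show that a zero of $\omega$ produces cohomology with coefficients in a unitary local system, in general of infinite rank. The last section contains examples and the remaining problem.

\section{One-forms and unitary local systems}\label{statement}

In this section we state the main theorem, prove its elementary implications and deduce the corollaries. Throughout, $X$ is a connected compact complex manifold of dimension $n\ge1$ with a K\"ahler form $\kappa$, and $\Gamma=\pi_1(X)$. Forms on $X$ and their pullbacks are denoted by the same letters.

\begin{dfn}\label{enough}
A representation $\rho:\Gamma\to GL_N(\CC)$ is called discrete if its image is discrete. The group $\Gamma$ has enough discrete representations if each infinite finitely generated subgroup of $\Gamma$ has infinite image under some discrete representation of $\Gamma$.
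\end{dfn}

A unitary representation of $\Gamma$ on a Hilbert space $\HH$ defines a bundle on $X$ with a flat unitary connection $\nabla$. For $\xi\in H^1(X,\RR)$ represented by a closed form $\alpha$, let $\HH_\xi$ be the local system of solutions of $\nabla+\alpha$. It is the tensor product of $\HH$ with a local system $\CC_\xi$ of rank one. The de Rham theorem holds with its usual proof: $H^*(X,\HH_\xi)$ is computed by smooth $\HH$-valued forms with the differential $\nabla+\alpha\wedge$, and integration identifies it with simplicial cohomology.

\begin{theo}\label{main}
Assume that $\tX$ is Stein and that $\Gamma$ has enough discrete representations. Let $\omega$ be a holomorphic one-form on $X$ and $\xi=[\omega+\bar\omega]$. The following are equivalent:

\smallskip
\noindent {\rm (a)} $\omega$ has no zeros.

\noindent {\rm (b)} $\xi$ is represented by a closed real one-form without zeros.

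\noindent {\rm (c)} There is $t>0$ such that $H^n(X,\HH_{t\xi})=0$ for every unitary representation $\HH$ of $\Gamma$.
\end{theo}

\proof Clearly (a) implies (b). Assume (b). Let $\alpha$ be the form in question, $v$ a vector field with $\alpha(v)=1$ and $\phi_s$ its flow. Using parallel transport, $\phi_s^*$ acts on $\HH$-valued forms. It commutes with $d_t=\nabla+t\alpha\wedge$, since $\phi_s^*\alpha=\alpha$. Its norm on forms of class $C^1$ is at most $Ce^{C|s|}$, with $C$ independent of $\HH$. Fix $t>C$. If $u$ is smooth and $d_tu=0$, then
$$w=\int_{-\infty}^0e^{ts}\,\iota_v\phi_s^*u\,ds$$
converges in $C^1$. Cartan's formula $d_t\iota_v+\iota_vd_t={\cal L}_v+t$ gives
$$d_tw=\int_{-\infty}^0\frac{d}{ds}\big(e^{ts}\phi_s^*u\big)\,ds=u.$$
By Stokes' theorem the simplicial cocycle of $u$ is a coboundary, which proves (c).

The implication from (c) to (a) follows from theorem \ref{metric} and from theorem \ref{detect} applied to $t\omega$. \qed

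Every class in $H^1(X,\RR)$ has the form $[\omega+\bar\omega]$ for a unique $\omega$. Hence, for the manifolds in theorem \ref{main}, the set of holomorphic one-forms with zeros is determined by the homotopy type.

\begin{coro}\label{proj}
Let $X$ be a projective manifold with large fundamental group $\Gamma$. Assume that $\Gamma$ is isomorphic to a discrete subgroup of $GL_N(\CC)$, or to a subgroup of $GL_N(\OO[t_1^{\pm1},\dots,t_k^{\pm1}])$ where $\OO$ is the ring of integers of a number field. Then $X$ fibers smoothly over the circle if and only if it has a holomorphic one-form without zeros. If $X$ is of general type, it does not fiber over the circle.
\end{coro}

\proof The universal cover of a projective manifold whose fundamental group has a faithful complex linear representation is holomorphically convex (\cite{EKPR}). Since $\Gamma$ is large, $\tX$ is Stein. By example \ref{groups} below, theorem \ref{main} applies. Finally, on a projective manifold of general type every holomorphic one-form has a zero (\cite{PS}). \qed

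\begin{coro}\label{torus}
Let $X$ be as in theorem \ref{main} and let $f:X\to A=\CC^g/M$ be a holomorphic map to a compact complex torus. Assume that $X'=X\times_A\CC^g$ is homotopy equivalent to a finite complex, as is the case if $f$ is a homotopy fiber bundle. Then $f$ is a submersion.
\end{coro}

\proof Let $\omega$ be the pullback of a non-zero holomorphic one-form on $A$. We have to show that $\omega$ has no zeros. Consider the spectral sequence
$$H^p\big(M,H^q(X',\HH)\otimes\CC_{t\xi}\big)\Rightarrow H^{p+q}(X,\HH_{t\xi}).$$
Choose $m\in M$ acting on $\CC_{t\xi}$ by $e^{-at}$ with $a>0$. Replace $X'$ by a finite complex and the deck transformation $m$ by a cellular map. Then the action of $m$ on $H^*(X',\HH)$ is induced by an endomorphism $T$ of the cellular cochain complex. The matrix entries of $T$ are sums of unitary operators, with a number of terms independent of $\HH$. Hence $1-e^{-at}T$ is invertible for $t$ large, independently of $\HH$. Thus $m-1$ acts invertibly on the coefficient modules. Since $M$ is abelian, $m-1$ also induces zero on their cohomology. So all terms of the spectral sequence vanish and (c) holds. \qed

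\section{Review of harmonic bundles}\label{review}

In this section we collect results of Corlette (\cite{C}) and Simpson (\cite{Si}, sections 1 and 2), and put an arbitrary flat bundle in a normal form.

A semisimple flat bundle $(E,D)$ on $X$ carries a Hermitian metric $h$, called harmonic, for which
$$D=\nabla+\theta+\theta^*,\qquad \nabla\theta=0,\qquad \theta\wedge\theta=0.$$
Here $\nabla=\partial+\db$ is a unitary connection and $\theta$ is a $(1,0)$-form with values in $\End E$. The star means the adjoint on $\End E$ combined with conjugation of forms. Direct sums, exterior powers and $\End E$ inherit this structure. The operators $D'=\partial+\theta^*$ and $D''=\db+\theta$ have square zero and anticommute. They satisfy the K\"ahler identities, and the Laplacians of $D$, $D'$, $D''$ are proportional. We shall use the following consequences.

\smallskip
\noindent (i) A one-form $a$ is harmonic if and only if $D'a=D''a=0$. Harmonic forms make up a space of finite dimension.

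\noindent (ii) A $D'$-closed form is the sum of a harmonic form and a $D'$-exact form. The same holds for $D''$.

\noindent (iii) A form which is $D'$-exact and $D''$-closed lies in the image of $D'D''$.

\smallskip
Now let $\rho$ be any representation of $\Gamma$ in $GL_N(\CC)$. Filter its flat bundle so that the successive quotients $E_1,\dots,E_l$ are semisimple. Put $(E,D)=\bigoplus E_i$, with the direct sum $h$ of harmonic metrics. A smooth splitting of the filtration identifies the flat bundle of $\rho$ with $(E,D+\eta)$. Here $\eta=\sum_{k\ge1}\eta_k$, and $\eta_k$ is a one-form with values in $W_k=\bigoplus_i{\rm Hom}(E_i,E_{i-k})$. Flatness means that
\begin{equation}\label{MC}
D\eta_k=-\sum_{i+j=k}\eta_i\wedge\eta_j.
\end{equation}
The next lemma is a form of the formality theorem of \cite{GM} and \cite{Si}.

\begin{lem}\label{gauge}
The splitting can be chosen so that $\eta_k=b_k+D'f_k$ for all $k$, where $b_k$ is harmonic and $f_k$ is a section of $W_k$.
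\end{lem}

\proof Suppose that $D'\eta_i=0$ for $i<k$. Since $D'$ is a derivation, (\ref{MC}) gives $D''D'\eta_k=-D'D\eta_k=0$. By (iii), $D'\eta_k=D'D''f=D'Df$ for a section $f$ of $W_k$. The gauge transformation $1-f$ replaces $\eta_k$ by $\eta_k-Df$ and does not change $\eta_i$ for $i<k$. So we can make all $\eta_k$ $D'$-closed, and then apply (ii). \qed

Fix such a splitting. The Gram matrix, with respect to $h$, of a frame on $\tX$ which is flat for $D+\eta$ is a $\rho$-equivariant map
$$\Phi_\rho:\tX\to S_N=GL_N(\CC)/U(N)$$
to the space of positive definite Hermitian matrices. The entries of $d\Phi_\rho$ are linear combinations of the entries of $\theta$, $\theta^*$, $\eta$ and $\eta^*$.

In frames flat for $D$ all these objects are real analytic. Indeed, the equations $\nabla\theta=0$ and $D'a=D''a=0$ do not involve $\kappa$. Hence $h$ and the harmonic one-forms are harmonic for the Euclidean metric of any holomorphic chart, and they solve elliptic systems with analytic coefficients. The trace of $DD'f_k=-\sum\eta_i\wedge\eta_j$ with respect to this metric is an elliptic equation for $f_k$. By induction the $f_k$ are analytic, and hence so are $\eta$ and $\Phi_\rho$.

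\section{Exact K\"ahler forms on the universal cover}\label{exact}

The goal of this section is the following result.

\begin{theo}\label{metric}
Assume that $\tX$ is Stein and that $\Gamma$ has enough discrete representations. Then there are an exact smooth real $(1,1)$-form $\tau$ on $\tX$ and constants $c,C>0$ such that
\begin{equation}\label{comparable}
c\,\kappa\le\tau\le C\,\kappa.
\end{equation}
\end{theo}

The proof has two parts. We first attach to every representation a semipositive form on $X$ and dominate it on $\tX$ by a bounded exact form. We then show that a finite sum of these forms represents a K\"ahler class.

\subsection{Forms attached to a representation}

For a real $(1,1)$-form $\sigma$ and a vector $v$ of type $(1,0)$, write $\sigma[v]=-i\sigma(v,\bar v)$. We call $v$ a null vector of $\sigma$ if $\sigma[v]=0$. Let $\rho$, $E$ and $\theta$ be as in section \ref{review}. For a harmonic one-form $a$ with values in $\End E$, with components $a'$ and $a''$ of types $(1,0)$ and $(0,1)$, put
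$$\sigma_a=i\tr(a'\wedge a'^*)-i\tr(a''\wedge a''^*).$$
Put also $\sigma_\theta=i\tr(\theta\wedge\theta^*)$. Then
$$\sigma_a[v]=|a(v)|^2+|a(\bar v)|^2,\qquad \sigma_\theta[v]=|\theta(v)|^2,$$
and $\sigma_\theta$ is closed because $\nabla\theta=0$. The idea of the next lemma, taking cup products of twisted classes of degree one, is due to Reznikov (\cite{R}).

\begin{lem}\label{cup}
The form $\sigma_a$ is closed, and it is exact on $\tX$.
\end{lem}

\proof Sorted by type, the equations $D''a=D'a=0$ read
\begin{gather*}
[\theta,a']=0,\qquad \db a'+[\theta,a'']=0,\qquad \db a''=0,\\
\partial a'=0,\qquad \partial a''+[\theta^*,a']=0,\qquad [\theta^*,a'']=0.
\end{gather*}
For one-forms one has $[A,B]^*=-[A^*,B^*]$. Taking adjoints, we see that $b=a'^*-a''^*$ satisfies the same system, so $Db=0$. The $(1,1)$-component of $i\tr(a\wedge b)$ is $\sigma_a$. The other two components are $\mu=-i\tr(a'\wedge a''^*)$ and $-\bar\mu$. Hence $\sigma_a={\rm Re}\,(i\tr(a\wedge b))$. On the simply connected $\tX$ we have $a=DF$, and so $\tr(a\wedge b)=d\tr(Fb)$. \qed

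The form $\sigma_\theta$ need not be exact on $\tX$. We dominate it with the help of a Busemann function. In the case of a variation of Hodge structure, the exhaustion function of Griffiths and Schmid (\cite{GS}) plays a similar role.

\begin{lem}\label{buse}
There is an exact real $(1,1)$-form $\tau_\theta$ on $\tX$ with $\sigma_\theta\le\tau_\theta\le C\kappa$ for some constant $C$.
\end{lem}

\proof Let $e$ be a non-zero flat section of a harmonic bundle on $\tX$. Restrict it to a holomorphic disk with coordinate $z$ and write $\theta=A\,dz$. Then $\nabla_ze=-Ae$, $\nabla_{\bar z}e=-A^*e$ and $\nabla_{\bar z}A=0$. Hence $\partial_z|e|^2=-2\langle Ae,e\rangle$ and $\partial_{\bar z}\langle Ae,e\rangle=-|Ae|^2-|A^*e|^2$. It follows that
\begin{equation}\label{levi}
\partial_z\partial_{\bar z}\log|e|^2=2\,\frac{|(Ae)^\perp|^2+|(A^*e)^\perp|^2}{|e|^2},
\end{equation}
where $\perp$ denotes the component orthogonal to $e$.

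Choose a $D$-flat frame $e_1,\dots,e_N$ of $E$ on $\tX$ and put
$$\psi=\sum_{k=1}^N\log|e_1\wedge\dots\wedge e_k|^2.$$
Let $v$ be a $(1,0)$-vector at a point of $\tX$. Write $A=\theta(v)$ as a matrix in the orthonormal basis obtained from the $e_j$ by the Gram--Schmidt process at this point. Let $A_d$ be its diagonal part and $A_o=A-A_d$. Formula (\ref{levi}), applied to the bundles $\Lambda^kE$, gives
$$i\partial\db\psi\,[v]=2\sum_k\ \sum_{p\le k<q}\big(|A_{pq}|^2+|A_{qp}|^2\big).$$
Therefore
\begin{equation}\label{off}
2|A_o|^2\le i\partial\db\psi\,[v]\le2N|A|^2.
\end{equation}

It remains to control $A_d$. The form $\theta$ is $D''$-closed, so by (ii) we have $\theta=a+D''f$ on $X$, with $a$ harmonic. The $(1,0)$-component of this identity is $a(v)=A-[A,f]$. The matrix $[A_d,f]$ has zero diagonal. Hence $A_d$ is the diagonal part of $a(v)+[A_o,f]$, and
$$|A_d|\le|a(v)|+2|A_o|\max_X|f|.$$
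Together with (\ref{off}) this shows that $\tau_\theta=C'(\sigma_a+i\partial\db\psi)$ dominates $\sigma_\theta$ for a large constant $C'$. This form is bounded by (\ref{off}) and exact by lemma \ref{cup}. \qed

Let $a_1,a_2,\dots$ be a basis of the harmonic one-forms with values in $\End E$. Define
$$\sigma_\rho=\sigma_\theta+\sum_j\sigma_{a_j},\qquad \tau_\rho=\tau_\theta+\sum_j\sigma_{a_j}.$$
Thus $\sigma_\rho$ is a closed, semipositive, real analytic form on $X$, and $\tau_\rho\ge\sigma_\rho$ is a bounded exact form on $\tX$. If $v$ is a null vector of $\sigma_\rho$, then $\theta$, $\theta^*$ and all harmonic one-forms with values in $\End E$ vanish on $v$ and on $\bar v$.

\subsection{Construction of a K\"ahler class}

As in Eyssidieux's work on the Shafarevich conjecture (\cite{E}), we shall use the criterion of Demailly and P\u aun (\cite{DP}, theorem 4.2). It says that a closed real $(1,1)$-form $\sigma$ represents a K\"ahler class if $\int_V(\sigma+t\kappa)^{\dim V}>0$ for all $t\ge0$ and all irreducible analytic subsets $V\subset X$ of positive dimension. For semipositive $\sigma$ it suffices to check this for $t=0$.

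The next lemma shows that, if the criterion fails, the map $\Phi_\rho$ is constant along the null directions. The representation $\rho$ need not be semisimple.

\begin{lem}\label{leaf}
Let $\sigma$ be a closed semipositive $(1,1)$-form on $X$ whose null vectors are null vectors of $\sigma_\rho$. Let $g:Y\to X$ be a holomorphic map from a connected compact K\"ahler manifold of dimension $d$. Suppose that the maximal rank $r$ of $g^*\sigma$ is less than $d$, and put $\Omega=(g^*\sigma)^r$. Then $d\Phi_\rho\wedge\Omega=0$ on $Y\times_X\tX$.
\end{lem}

\proof We work on $Y$, with a K\"ahler form $\kappa_Y$. The form $\Omega$ is real and closed, and it vanishes where the rank of $g^*\sigma$ is less than $r$. At a point of rank $r$ it is a positive multiple of $\prod_{j\le r}i\,dz_j\wedge d\bar z_j$ in suitable coordinates which are orthonormal at this point. This has two consequences. First, $\theta$, $\theta^*$ and the harmonic forms $b_k$ of lemma \ref{gauge} have zero product with $\Omega$. Second, for a $(1,0)$-form $\mu$ we have
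\begin{equation}\label{pos}
i\mu\wedge\bar\mu\wedge\Omega\wedge\kappa_Y^{d-r-1}\ge0,
\end{equation}
with equality only where $\mu\wedge\Omega=0$.

We prove by induction that $\eta_k\wedge\Omega=0$. By lemma \ref{gauge} and the first consequence, $\eta_k\wedge\Omega=\partial f_k\wedge\Omega$. By (\ref{MC}) and the inductive assumption,
$$\nabla(\partial f_k\wedge\Omega)=\nabla\eta_k\wedge\Omega=D\eta_k\wedge\Omega=0.$$
Hence Stokes' theorem and a comparison of types give
\begin{align*}
0&=\int_Yd\big(\tr(f_k^*\,\partial f_k)\wedge\Omega\wedge\kappa_Y^{d-r-1}\big)\\
&=\int_Y\tr\big((\partial f_k)^*\wedge\partial f_k\big)\wedge\Omega\wedge\kappa_Y^{d-r-1}.
\end{align*}
By (\ref{pos}), $\partial f_k\wedge\Omega=0$, which completes the induction. So $\theta$, $\theta^*$, $\eta$ and $\eta^*$ all have zero product with $\Omega$, and the same is then true of $d\Phi_\rho$. \qed

\noindent{\it Proof of theorem \ref{metric}.} We use twice the theorem of Frisch (\cite{F}) that the ring of germs of real analytic functions along a closed cube in $\RR^m$ is Noetherian.

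Cover $X$ by finitely many closed coordinate cubes and apply this theorem to the functions $v\mapsto\sigma_\rho[v]$, where $\rho$ runs over all discrete representations. We obtain finitely many discrete representations $\rho_1,\dots,\rho_s$ such that every null vector of $\sigma=\sum\sigma_{\rho_j}$ is a null vector of $\sigma_\rho$ for all discrete $\rho$.

We claim that the class of $\sigma$ is K\"ahler. If it is not, then $\int_V\sigma^d=0$ for an irreducible $V$ of dimension $d>0$. Let $g:Y\to V$ be a resolution with $Y$ compact K\"ahler. The maximal rank $r$ of $g^*\sigma$ is less than $d$. With $\Omega=(g^*\sigma)^r$, lemma \ref{leaf} gives $d\Phi_\rho\wedge\Omega=0$ for all discrete $\rho$. Choose $y_0\in Y$ at which $\Omega\ne0$ and $g$ is an immersion. Let $\tilde x_0\in\tX$ be a lift of $x_0=g(y_0)$.

For a discrete $\rho$ the orbit $O_\rho=\Gamma\cdot\Phi_\rho(\tilde x_0)$ is closed and discrete in $S_N$. Let $F_\rho\subset X$ be the image of $\Phi_\rho^{-1}(O_\rho)$. Near each of our cubes, $F_\rho$ is the zero set of an analytic function, namely of a finite product of functions $|\Phi_\rho-o|^2$ with $o\in O_\rho$. By Frisch's theorem the intersection $F$ of all $F_\rho$ is the intersection of finitely many of them. For each of these choose a smooth $\Gamma$-invariant function $q_\rho\ge0$ on $S_N$ whose zero set is $O_\rho$. The sum of the functions $q_\rho\circ\Phi_\rho$ descends to a smooth function $q\ge0$ on $X$ such that
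$$q^{-1}(0)=F,\qquad dq\wedge\Omega=0\ \ \hbox{on }Y.$$

Let $F_0$ be the connected component of $F$ containing $x_0$. The pair $(X,F)$ can be triangulated (\cite{L}). So $F_0$ has an open neighborhood $U$ which retracts onto it by deformation and satisfies $\overline U\cap F=F_0$. Moreover, the image $G$ of $\pi_1(F_0,x_0)$ in $\Gamma$ is finitely generated. For each discrete $\rho$, the map $\Phi_\rho$ sends the connected component through $\tilde x_0$ of the preimage of $F_0$ into the discrete set $O_\rho$. Hence it is constant there. Thus $\rho(G)$ fixes a point of $S_N$, and so it is finite. By definition \ref{enough}, $G$ is finite. Consequently the component $\widetilde U\ni\tilde x_0$ of the preimage of $U$ is a finite cover of $U$.

Since $q>0$ on the boundary of $U$, there is a smooth function $\chi\ge0$ of $q$ which equals $1$ on $F_0$ and whose restriction to $U$ has compact support. The form $\chi\Omega$ is closed and compactly supported on $Y'=Y\times_X\widetilde U$. Let $P$ be a smooth strictly plurisubharmonic function on the Stein manifold $\tX$. By Stokes' theorem,
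$$\int_{Y'}\chi\,\Omega\wedge(i\partial\db P)^{d-r}=0.$$
But the integrand is non-negative, and it is positive at $(y_0,\tilde x_0)$. This contradiction proves the claim.

Now choose a smooth function $w$ on $X$ for which $\sigma+i\partial\db w$ is a K\"ahler form. Then $\tau=\sum\tau_{\rho_j}+i\partial\db w$ is exact and bounded on $\tX$, and $\tau\ge\sigma+i\partial\db w$. \qed

\section{Non-vanishing of twisted cohomology}\label{nonvan}

In this section we complete the proof of theorem \ref{main}.

\begin{theo}\label{detect}
Assume that $\tX$ is Stein and carries an exact real $(1,1)$-form $\tau$ satisfying (\ref{comparable}). Let $\omega$ be a holomorphic one-form on $X$ which has a zero, and let $\xi=[\omega+\bar\omega]$. Then $H^n(X,\HH_\xi)\ne0$ for some unitary representation $\HH$ of $\Gamma$.
\end{theo}

Write $\tau=d\beta$ with $\beta$ real. For $\epsilon>0$ let $L_\epsilon$ be the trivial Hermitian line bundle on $\tX$ with the unitary connection $d-i\epsilon\beta=\partial_\epsilon+\db_\epsilon$. It is a holomorphic line bundle whose curvature satisfies $i\Theta=\epsilon\tau$. All norms below are taken with respect to the complete metric $\kappa$ on $\tX$, and $K$ denotes the canonical bundle.

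\subsection{Canonical forms on the universal cover}

We use H\"ormander's estimate in the following form (\cite{D1}, th\'eor\`eme 5.1). Let $\varphi$ be a quasi-plurisubharmonic function on $\tX$ with $\epsilon\tau+i\partial\db\varphi\ge a\kappa$ for some $a>0$. Then each $\db_\epsilon$-closed $L_\epsilon$-valued $(n,1)$-form $\gamma$ with $\int|\gamma|^2e^{-\varphi}<\infty$ equals $\db_\epsilon u$ for some $u$ with $\int|u|^2e^{-\varphi}<\infty$.

The next lemma expresses the principle that local positivity is unbounded on a cover without compact subvarieties (cf. Takayama \cite{T}).

\begin{lem}\label{section}
For each $\epsilon>0$ and $x\in\tX$ there is a square integrable holomorphic section $s$ of $K\otimes L_\epsilon$ with $s(x)\ne0$.
\end{lem}

\proof Since $X$ is compact, there are constants $\delta$ and $C_1$ with the following property. For each $y\in\tX$ there is a function $\varphi_y\le0$, supported in the ball $B(y,\delta)$ and smooth outside $y$, which equals $n\log|z|^2$ near $y$ in coordinates centered at $y$ and satisfies $i\partial\db\varphi_y\ge-C_1\kappa$. Fix $\lambda$ with $\lambda c>C_1$. Let $\BB$ be the space of square integrable holomorphic sections of $K\otimes L_\lambda$.

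Call a set separated if its points have mutual distances greater than $2\delta$. Sections from $\BB$ take arbitrary values on any finite separated set $\Sigma$. Indeed, let $s_0$ be a compactly supported smooth section which is holomorphic near $\Sigma$ and has the given values. Solve $\db_\lambda u=\db_\lambda s_0$ with the weight $\sum_{y\in\Sigma}\varphi_y$. Then $u$ is square integrable and vanishes on $\Sigma$, so $s_0-u$ is the required section.

The curvature of $K\otimes L_\lambda$ is at most $C_2\kappa$ for some $C_2$. Hence $i\partial\db\log\sum|s_j|^2\ge-C_2\kappa$ for any finite set of non-zero $s_j\in\BB$. In particular, in charts of uniform size $|s_j|^2e^{C_3|z|^2}$ is subharmonic for a uniform constant $C_3$. By the mean value inequality, every element of $\BB$ is bounded.

Let $\BB_m\subset\BB$ consist of the sections vanishing to order at least $m$ at $x$. It has finite codimension. By the interpolation property, a separated subset of the common zero set of $\BB_m$ has at most $\dim\BB/\BB_m$ points. This analytic set is therefore compact, and hence finite. So there are $s_1,\dots,s_l\in\BB_m$ having $x$ as an isolated common zero. Put
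$$\varphi=\frac nm\log\sum_j|s_j|^2.$$
This function is bounded above and smooth in a punctured neighborhood of $x$. Moreover $e^{-\varphi}\ge{\rm const}\cdot|z|^{-2n}$ near $x$, and $i\partial\db\varphi\ge-(nC_2/m)\kappa$. Take $m$ so large that $nC_2/m<\epsilon c$. Let $s_0$ be a smooth section of $K\otimes L_\epsilon$ with small support, holomorphic near $x$ and non-zero at $x$. Solve $\db_\epsilon u=\db_\epsilon s_0$ with the weight $\varphi$. Then $u$ is square integrable and $u(x)=0$, so we can take $s=s_0-u$. \qed

\subsection{Almost harmonic forms and their limit}

On $L_\epsilon$-valued forms on $\tX$ consider the operators
$$D'_\epsilon=\partial_\epsilon+\bar\omega\wedge,\qquad D''_\epsilon=\db_\epsilon+\omega\wedge,\qquad D_\epsilon=D'_\epsilon+D''_\epsilon.$$

\begin{lem}\label{almost}
Suppose that $\omega$ has a zero. There is a constant $C_4$ such that for each $\epsilon>0$ there is a smooth compactly supported $L_\epsilon$-valued $n$-form $u$ with
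$$\|u\|=1,\qquad \|D_\epsilon u\|^2+\|D_\epsilon^*u\|^2\le C_4\,\epsilon.$$
\end{lem}

\proof We omit the subscript $\epsilon$ on the operators. Put $Q(u)=\|D''u\|^2+\|D''^*u\|^2$. We first show that the infimum of $Q$ over smooth compactly supported $n$-forms of norm one is zero.

Suppose that it is positive. Since $\kappa$ is complete, the same lower bound holds on the intersection of the domains of $D''$ and $D''^*$. Then every square integrable $D''$-closed $n$-form equals $D''w$ for a square integrable $w$ with $D''^*w=0$ (cf. \cite{D2}, chapter VIII, sections 1--3). Apply this to the section $s$ of lemma \ref{section}, where $x$ is a zero of $\omega$. It is $D''$-closed because it is holomorphic of type $(n,0)$. The form $w$ is smooth by elliptic regularity. The $(n,0)$-component of the equation $s=D''w$ is
$$s=\omega\wedge w^{n-1,0}.$$
Hence $s(x)=0$, a contradiction.

Next, $D'$ and $D''$ have square zero, and $D'D''+D''D'=\Theta$ because $\omega$ is closed and holomorphic. The K\"ahler identities, together with the pointwise identities $(\omega\wedge)^*=-i[\Lambda,\bar\omega\wedge]$ and $(\bar\omega\wedge)^*=i[\Lambda,\omega\wedge]$, give
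$$D'^*=i[\Lambda,D''],\qquad D''^*=-i[\Lambda,D'].$$
As in the Bochner--Kodaira--Nakano formula, it follows that the Laplacians of $D$, $D'$, $D''$ satisfy $\Delta=\Delta'+\Delta''$ and $\Delta''=\Delta'+[i\Theta,\Lambda]$. Hence
$$\Delta=2\Delta''-\epsilon[\tau\wedge,\Lambda].$$
Since $\tau$ is bounded, any $u$ with $\|u\|=1$ and $Q(u)\le\epsilon$ has the required property. \qed

The direct images of the $L_\epsilon$ are almost flat Hilbert bundles on $X$. It remains to pass to a flat limit, in the manner of Hanke and Schick (\cite{HaS}).

\medskip
\noindent{\it Proof of theorem \ref{detect}.} Let $\epsilon_k\to0$ and let $u_k$ be the forms given by lemma \ref{almost}. Choose finitely many small geodesically convex balls $U_a\subset X$ such that smaller concentric balls $U'_a$ still cover $X$. On each sheet of $\tX$ over $U_a$ trivialize $L_{\epsilon_k}$ by radial parallel transport. Since $\tau$ is bounded, the connection forms in these trivializations are $O(\epsilon_k)$, uniformly over the sheets. Thus $u_k$ becomes a collection of forms $u_{k,a}$ on the $U_a$ with values in $H=\ell^2(\Gamma)$. They are related by unitary transition functions $g^k_{ab}$ with Lipschitz constants $O(\epsilon_k)$.

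Fix a non-principal ultrafilter on the positive integers. Let $\HH$ be the corresponding ultrapower of $H$. It is the Hilbert space of bounded sequences in $H$ modulo those whose norm tends to zero along the ultrafilter. We denote classes of sequences by brackets. The unitary operators $g_{ab}=[g^k_{ab}(y)]$ do not depend on $y\in U_a\cap U_b$ and form a cocycle. They define a flat unitary bundle on $X$ with fiber $\HH$, i.e. a unitary representation of $\Gamma$.

The interior elliptic estimate for $d+d^*$, summed over the sheets, shows that the $u_{k,a}$ are bounded in $W^{1,2}(U'_a)$. By Rellich's lemma, the square integrable scalar $n$-forms on $U'_a$ have an orthonormal basis $e_j$ which is orthogonal in $W^{1,2}$ and satisfies $\|e_j\|_{W^{1,2}}\to\infty$. Write $u_{k,a}=\sum_je_j\otimes h_{k,j}$ and put
$$u_a=\sum_je_j\otimes[h_{k,j}].$$
The tails of the series $\sum_j\|h_{k,j}\|^2$ are small uniformly in $k$. Therefore
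$$\|u_a\|_{L^2(U'_a)}=\lim_k\|u_{k,a}\|_{L^2(U'_a)},\qquad \int\langle u_a,\mu\rangle=\Big[\int\langle u_{k,a},\mu\rangle\Big]$$
for every scalar test form $\mu$ on $U'_a$, the limit being taken along the ultrafilter.

By the second formula, the $u_a$ glue to an $\HH$-valued $n$-form $u$ on $X$. By the same formula and lemma \ref{almost}, $u$ is annihilated in the weak sense by $d_\xi=\nabla+(\omega+\bar\omega)\wedge$ and by $d_\xi^*$. Hence $u$ is smooth. By the first formula $u\ne0$, because $\sum_a\|u_{k,a}\|^2_{L^2(U'_a)}\ge1$. Finally, $u=d_\xi w$ would give $\|u\|^2=\langle d_\xi^*u,w\rangle=0$. So $u$ defines a non-zero class in $H^n(X,\HH_\xi)$. \qed

\section{Examples}\label{examples}

\begin{exam}\label{groups}
Groups with enough discrete representations.
\end{exam}

Discrete subgroups of $GL_N(\CC)$ obviously satisfy definition \ref{enough}. If $\OO$ is the ring of integers of a number field, then restriction of scalars embeds $GL_N(\OO)$ into some $GL_{N'}(\ZZ)$, so its subgroups satisfy it too.

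Now let $\Gamma\subset GL_N(\OO[t_1^{\pm1},\dots,t_k^{\pm1}])$. Substituting algebraic units for the $t_j$ and restricting scalars, we obtain discrete representations of $\Gamma$. By Schur's theorem, an infinite finitely generated subgroup of $\Gamma$ contains an element $\gamma$ of infinite order. Suppose that all these specializations of $\gamma$ have finite order. Algebraic units are dense in $\CC^*$, so the coefficients of the characteristic polynomial of $\gamma$ are bounded Laurent polynomials, i.e. constants. Then the eigenvalues of $\gamma$ are roots of unity, and some power of $\gamma$ is unipotent and different from the identity. This power remains so under some specialization, which is a contradiction. Hence $\Gamma$ has enough discrete representations.

The definition does not require $\Gamma$ to be linear. It holds for every finitely generated residually torsion-free nilpotent group, since finitely generated torsion-free nilpotent groups embed into $GL_N(\ZZ)$.

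\begin{exam}
Submanifolds and branched covers.
\end{exam}

Let $(X_1,\kappa_1)$ satisfy the assumptions of theorem \ref{main}, and let $f:X\to X_1$ be a finite holomorphic map from a compact K\"ahler manifold. Then the conclusions of theorem \ref{main} and corollary \ref{torus} hold for $X$, whatever its fundamental group. Indeed, $X\times_{X_1}\tX_1$ is finite over a Stein manifold and hence Stein. The manifold $\tX$ covers one of its components, so it is Stein too. By the criterion of Demailly and P\u aun, $f^*\kappa_1+i\partial\db w$ is a K\"ahler form for some function $w$ on $X$. If $\tau_1\ge c\kappa_1$ is the form given by theorem \ref{metric}, then $f^*\tau_1+c\,i\partial\db w$ satisfies the assumptions of theorem \ref{detect}.

\begin{exam}
The Stein assumption cannot be omitted.
\end{exam}

The projective manifold in \cite{CKSW}, corollary 2, is a homotopy fiber bundle with simply connected fibers over an elliptic curve. Its fundamental group $\ZZ^2$ has enough discrete representations. Every non-zero class in $H^1(X,\RR)$ satisfies condition (b) of theorem \ref{main}, and none satisfies (a).

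\medskip
We do not know whether the assumption on the representations can be omitted. Discreteness was used only in the proof of theorem \ref{metric}, to produce the compact set $F_0$.

\begin{prob}
Do theorems \ref{main} and \ref{metric} hold for every projective manifold whose fundamental group is large and linear?
\end{prob}

\end{document}
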